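\documentclass[twoside,twocolumn,floatfix,a4paper,prl]{revtex4}

\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Linear-optical programmable quantum router with adaptive heralding}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We describe a heralded linear-optical quantum router that works with three photons, the signal and two identical controls. Its success probability can be brought arbitrarily close to $7/16$ for all signal and control states, while the best value reported so far is $1/4$. The gain comes from counting the two heralding photons one after the other in a chain of weak taps. For routers with $M\geq3$ output ports we prove that the optimal three-photon success probability is $(2/M)(1-\mathrm{e}^{-\Theta(M)})$ and that no fixed interferometer exceeds $1/M$.
\end{abstract}

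\maketitle

%\section{Introduction}
Quantum networks are meant to carry unknown quantum states among many users, and photons are the natural carriers \cite{kimble}. An unknown state cannot be copied for a second attempt, so a component that fails usually destroys the message. In linear optics, where photons interact only through measurement, the success probability is therefore a basic figure of merit.

One such component is the quantum router. It sends a signal photon into a superposition of output ports, with amplitudes taken from a control state, and leaves the qubit carried by the photon intact.

Single photons have been routed by natural and artificial atoms \cite{aoki,hoi}, which requires strong coupling to matter, and by optical switches \cite{hall}, whose control is classical. Linear optics can in principle do the task almost deterministically, but the general method consumes large entangled ancillas \cite{klm}. With few photons the probabilities are low. A post-selected router based on two CNOT gates succeeds with probability $1/27$ \cite{yuan}, and a router with one control qubit and a nondemolition gate has a state-independent probability of $1/24$ \cite{lemr13}. Quantum state joining uses three photons and reaches $1/8$ \cite{vitelli}; with two photons it is impossible \cite{passaro}. Lemr and \v{C}ernoch proposed to supply two copies of the control qubit to two programmable phase gates (PPG) \cite{lemr12,vidal}. Their router programs the splitting ratio with probability $1/4$. With four control photons it programs the relative phase as well, with probability $1/16$. The three-photon version was later built \cite{bartkiewicz}, and to our knowledge its limit of $1/4$ has not been surpassed by any few-photon router.

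In this paper, we show that the same three photons are sufficient for a success probability arbitrarily close to $7/16$. The routing is exact and heralded, and the probability does not depend on the input. Any control qubit is accepted, so the splitting ratio and the phase are both programmable. We then let the control photons address $M$ ports and determine the optimal success probability up to a correction exponentially small in $M$. For two ports we prove an upper bound of $1/2$ in a class of schemes that contains both ours and that of Ref.~\cite{lemr12}.

The additional resource is feed-forward between detections. Tapping a beam weakly until a photon is found is a known technique. It was studied as adaptive absorption \cite{calsamiglia} and, under the name bleeding, it improves the generation of entangled states \cite{bartolucci,fldzhyan}. Here we use it to let the first detected photon select the control mode in which the second one is sought. We also shape the taps so that two-photon interference \cite{hom} hides the polarization of the signal.

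%\section{Principle of operation}
The signal photon arrives in the polarization state
\begin{equation}
\ket{\Psi}=\alpha\ket{H}+\beta\ket{V}.
\end{equation}
The control photons travel in two beams $A$ and $B$ and carry the same unit vector $c=(c_1,\dots,c_M)$,
\begin{equation}
\ket{c_A}=\sum_j c_j\ket{A_j},\qquad \ket{c_B}=\sum_j c_j\ket{B_j}.
\end{equation}
Neither $\Psi$ nor $c$ is known to the device. The task is
\begin{equation}
\label{eq:task}
\ket{\Psi}\ket{c_A}\ket{c_B}\rightarrow\sum_j c_j\ket{\Psi}_j\equiv\ket{c}\ket{\Psi},
\end{equation}
where $j$ on the right labels the output port. The case of main interest is $M=2$, but we keep $M$ general. For $c=(1,\mathrm{e}^{i\phi})/\sqrt2$, a fixed balanced beam splitter behind the ports gives the routing amplitudes $(1\pm\mathrm{e}^{i\phi})/2$ of Ref.~\cite{lemr12}. We allow ideal passive linear optics, vacuum inputs, photon counters and switches driven by earlier counts. Three rules are enough to analyze such networks.

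First, each counter is described by a bra $\bra{u}$. The number $\langle u|z\rangle$ is the amplitude for a photon entering in mode $\ket{z}$ to reach the counter, with the switches set as the earlier counts dictate. Let $T$ be the transfer matrix from the input to the modes not yet measured. Unitarity gives
\begin{equation}
\label{eq:E}
E\equiv T^\dagger T=1-\sum\ket{u}\bra{u},
\end{equation}
where the sum runs over the counters passed so far. Conversely, any further counters that keep $E\geq0$ can be built. The map from $T\ket{z}$ to their amplitudes is then a contraction, and every contraction is a block of a unitary matrix.

Second, suppose that two counters $u$ and $u'$ register one photon each and all the others register none. Put $v=\langle u|\Psi\rangle$, $a=\langle u|c_A\rangle$, $b=\langle u|c_B\rangle$, and likewise for $u'$. Summing over the assignments of photons to counters, one finds the remaining photon in the unnormalized state $T\ket{\Omega}$, where
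\begin{align}
\label{eq:Omega}
\ket{\Omega}={}&(ab'+a'b)\ket{\Psi}+(vb'+v'b)\ket{c_A}\nonumber\\
&+(va'+v'a)\ket{c_B}.
\end{align}

Third, suppose that for some $j$ and some linear map $Z$
\begin{equation}
\label{eq:Z}
\ket{\Omega}=c_jZ\ket{c}\ket{\Psi},\qquad Z^\dagger EZ\geq\kappa^2>0.
\end{equation}
Then $\kappa(TZ)^{-1}$ is a contraction on the range of $TZ$. We apply it as a final Procrustean filter \cite{bennett}, with counters on its unused outputs. If they stay dark, the photon leaves in the state $\kappa c_j\ket{c}\ket{\Psi}$. The event thus adds $\kappa^2|c_j|^2$ to the success probability.

In this notation, the two PPGs of Ref.~\cite{lemr12} are the counters
\begin{equation}
\label{eq:ppg}
\frac{\bra{A_j}}{\sqrt2}\pm\frac{\bra{H}}{2},\qquad
\frac{\bra{B_j}}{\sqrt2}\pm\frac{\bra{V}}{2}
\end{equation}
with $j=1$ fixed in advance. Each of the four coincidences between the gates has $Z^\dagger EZ=1/8$. The success probability is $|c_1|^2/2$, which equals $1/4$ for the controls of Ref.~\cite{lemr12} and $1/(2M)$ on average over $c$.

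Our router operates in two stages. The first one repeats the following round up to $m$ times. Both control beams pass taps of reflectivity $R$, and the signal passes a tap of transmissivity $t$. The tapped $H$ light is divided into $M$ equal parts, and part $j$ meets the tapped mode $A_j$ on a balanced beam splitter. The tapped $V$ light is combined with beam $B$ in the same way. This makes four counters for each $j$,
\begin{align}
&\sqrt{R/2}\,\bra{A_j}\pm\sqrt{(1-t)/(2M)}\,\bra{H},\nonumber\\
&\sqrt{R/2}\,\bra{B_j}\pm\sqrt{(1-t)/(2M)}\,\bra{V}.
\label{eq:stage1}
\end{align}
We choose $t=(1-R)/[1+(M-1)R]$, so that $(1-t)(1-R)=MRt$.

With probability $q=t(1-R)^2$ nothing is counted. The three-photon state is then unchanged and the round is repeated. If two or more photons are counted, the router fails. If exactly one is counted, in the first line of Eq.~(\ref{eq:stage1}), the other two are left in the state
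\begin{equation}
\label{eq:two}
\sqrt{\frac{Rt(1-R)}{2}}\,\bigl(c_j\ket{\Psi}\pm\alpha\ket{c_A}\bigr)\ket{c_B}
\end{equation}
and are switched to the second stage. A phase shift in beam $A$ removes the sign. A count in the second line is handled in the same way, with $H\leftrightarrow V$ and $A\leftrightarrow B$.

We now regard the state (\ref{eq:two}) as a new input and omit its prefactor. The second stage taps only the two modes
\begin{equation}
\ket{d_\pm}=(\ket{V}\pm\ket{B_j})/\sqrt2 .
\end{equation}
Let $\xi$ and $\zeta$ be the accumulated transmissivities of $d_+$ and $d_-$, initially equal to one. One step lowers them from $(\xi+\Delta\xi,\zeta+\Delta\zeta)$ to $(\xi,\zeta)$. The two tapped beams meet on a balanced beam splitter with a relative phase $\pi/2$, which gives the counters
\begin{equation}
\frac{\sqrt{\Delta\xi}\bra{d_+}\pm i\sqrt{\Delta\zeta}\bra{d_-}}{\sqrt2}
=\mu\bra{V}+\mu^*\bra{B_j}
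\end{equation}
with $\mu=(\sqrt{\Delta\xi}\pm i\sqrt{\Delta\zeta})/2$. The steps continue until something is counted. A single count yields
\begin{equation}
\ket{\Omega}=c_j\bigl[\mu^*(c_j\ket{\Psi}+\alpha\ket{c_A})+\mu\beta\ket{c_B}\bigr].
\end{equation}
This has the form (\ref{eq:Z}). For $k\neq j$ the map $Z$ reads
\begin{align}
\ket{k}\ket{H}&\mapsto\mu^*\ket{A_k},\qquad \ket{k}\ket{V}\mapsto\mu\ket{B_k},\nonumber\\
\ket{j}\ket{H}&\mapsto\mu^*(\ket{H}+\ket{A_j}),\nonumber\\
\ket{j}\ket{V}&\mapsto\bigl(\sqrt{\Delta\xi}\ket{d_+}\mp i\sqrt{\Delta\zeta}\ket{d_-}\bigr)/\sqrt2 .
\end{align}
The images occupy disjoint sets of modes, so $Z^\dagger EZ$ is diagonal. Its entries for the three lines are $|\mu|^2$, $2|\mu|^2$ and $(\xi\Delta\xi+\zeta\Delta\zeta)/2$. The sum of $\kappa^2$ over both counters and all steps is therefore
\begin{equation}
\label{eq:G}
G=\sum_{\mathrm{steps}}\min\left\{\frac{\Delta\xi+\Delta\zeta}{2},\;\xi\Delta\xi+\zeta\Delta\zeta\right\}.
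\end{equation}

The first entry of the minimum is the probability of a count when a lone photon occupies $V$ or $B_j$. The second is the probability of a single count when both modes are occupied, in which case the pair bunches into $d_+$ or $d_-$. Any difference between them reveals something about the input and has to be filtered away. Tapping both modes equally gives only $G\rightarrow3/4$. We use instead a path on which the two entries agree over a long stretch.

The path has three parts. A single step from $(1,1)$ to $(\frac12,1)$ contributes $1/4$. Next we go to $(0,\frac12)$ along $n$ equal chords of a quarter of the circle
\begin{equation}
(\xi-\tfrac12)^2+(\zeta-\tfrac12)^2=\tfrac14 .
\end{equation}
Each chord has both ends on the circle and is shorter than $\pi/(4n)$. The second entry in Eq.~(\ref{eq:G}) minus the first one thus equals
\begin{equation}
(\xi-\tfrac12)\Delta\xi+(\zeta-\tfrac12)\Delta\zeta
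=-\frac{\Delta\xi^2+\Delta\zeta^2}{2}\geq-\frac{\pi^2}{32n^2}.
\end{equation}
The first entries add up to $1/2$, so this part contributes between $1/2-\pi^2/(32n)$ and $1/2$. Finally, $n$ equal steps to $(0,0)$ contribute $\sum\zeta\Delta\zeta=1/8-1/(8n)$. Altogether
\begin{equation}
\frac78-\frac{1}{2n}\leq G\leq\frac78 .
\end{equation}

It remains to collect the outcomes of the first stage. There are four counters for each $j$, and $\sum_j|c_j|^2=1$. By Eq.~(\ref{eq:two}), a round that is reached therefore leads to success with probability $2Rt(1-R)G$. Summing the geometric series over $m$ rounds, we obtain
\begin{equation}
\label{eq:finite}
P=\frac{2G\,(1-R)^2\,(1-q^m)}{M+2-3R+R^2}
\end{equation}
for all $\Psi$ and $c$. The choice $R=(\ln m)/m$ makes $q^m\leq m^{-2}$. As $m$ and $n$ grow,
\begin{equation}
\label{eq:main}
P\rightarrow\frac{7}{4(M+2)},
\end{equation}
which is $7/16$ for the two-port router.

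A long chain is not needed merely to pass $1/4$. Take $M=2$ and a single round (\ref{eq:stage1}), now with $t=1-R$. A count leaves the state (\ref{eq:two}) with $\alpha\ket{c_A}$ replaced by $\alpha\ket{c_A}/\sqrt2$. It is followed by the second PPG of Eq.~(\ref{eq:ppg}), set to the observed $j$, whose two counters have $\kappa^2=1/4$ each. If nothing is counted, all three photons enter the router of Ref.~\cite{lemr12}. For the controls used there, the total probability is $R(1-R)^2+(1-R)^3/4$, which equals $64/243\approx0.263$ at $R=1/9$.

%\section{Generalized action}
When there are many ports, a different arrangement is more efficient. The control beams are first mixed into the modes
\begin{equation}
\ket{S_j}=\frac{\ket{A_j}+\ket{B_j}}{\sqrt2},\qquad
\ket{D_j}=\frac{\ket{A_j}-\ket{B_j}}{\sqrt2},
\end{equation}
and the first stage leaves beam $D$ untouched. Let $x$ and $y$ be the accumulated transmissivities of the signal and of beam $S$. A round lowers them from $(x+\Delta x,y+\Delta y)$ to $(x,y)$. Referred to the input of the router, its four counters for each $j$ are
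\begin{equation}
\frac{\sqrt{\Delta y}}{2}\bigl(\bra{S_j}+\nu\bra{H}\bigr),\quad
\frac{\sqrt{\Delta y}}{2}\bigl(\bra{S_j}+\nu\bra{V}\bigr),
\end{equation}
with $\nu=\pm\sqrt{xy/3}$. By Eq.~(\ref{eq:E}), this choice means
\begin{equation}
\label{eq:dx}
\Delta x=Mxy\,\Delta y/6 .
\end{equation}

Suppose that the first count is a single photon in a counter containing $H$; the other case is symmetric. The second stage is now one round with three counters behind a Fourier multiport,
\begin{equation}
\frac{1}{\sqrt3}\bigl[\bra{D_j}+\gamma\bra{V}+\epsilon(\bra{S_j}-\nu\bra{H})\bigr],
\end{equation}
where $\gamma=\omega\sqrt{x/3}$, $\epsilon=\omega^2\sqrt{y/2}$, and $\omega$ runs over the cube roots of unity. After this round, $E$ equals $0$ on $D_j$ and $2x/3$ on $V$. It remains $1$ on $D_k$ and $y$ on $S_k$ for $k\neq j$. On the pair $(S_j,H)$ it is
\begin{equation}
\begin{pmatrix} y/2 & \nu y/2\\ \nu y/2 & x-\nu^2y/2\end{pmatrix}.
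\end{equation}
The determinant $xy(1-y^2/3)/2$ is nonnegative, so the round can be built. For a single count, Eq.~(\ref{eq:Omega}) gives
\begin{equation}
\ket{\Omega}=\sqrt{\frac{\Delta y}{12}}\,c_j\bigl(\epsilon c_j\ket{\Psi}+\gamma\beta\ket{c_S}-\nu\alpha\ket{c_D}\bigr).
\end{equation}
In units of $xy\Delta y/12$, the matrix $Z^\dagger EZ$ equals $1/3$ on all ports $k\neq j$. On port $j$ it has the diagonal entries $1/2-y^2/12$ and $1/2$, and off-diagonal entries of modulus $y/\sqrt{72}$. Subtracting $1/3$ from this block leaves a positive diagonal and the determinant $(1-y^2)/36\geq0$. Hence $\kappa^2=xy\Delta y/36$.

There are twelve pairs of counters for each $j$, so one round of the first stage contributes $xy\Delta y/3=2\Delta x/M$. Using Eq.~(\ref{eq:dx}) for the final value of $x$, we get
\begin{equation}
P=\frac2M\Bigl[1-\prod_{\mathrm{rounds}}\bigl(1+My\,\Delta y/6\bigr)^{-1}\Bigr],
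\end{equation}
again for all inputs. One round with $y=\Delta y=1/2$ already gives $2/(M+24)$. If $y$ is lowered to zero in small steps, then $\sum y\Delta y\rightarrow1/2$ and
\begin{equation}
\label{eq:many}
P\rightarrow\frac2M\bigl(1-\mathrm{e}^{-M/12}\bigr).
\end{equation}
For large $M$ this is four times the average success probability of the two PPGs.

%\section{Limits on the success probability}
We now show how much room is left. Consider any finite network of the allowed kind that acts on the three photons and performs the task (\ref{eq:task}) exactly whenever it announces success. We bound its success probability $\bar P$ averaged uniformly over $c$, which also bounds the worst case. Random settings only form mixtures of such networks and can be ignored. All modes other than the $2M$ output modes may be terminated by counters, since this does not change a pure output state.

A successful event then contains exactly two counts, and its output is $T\ket{\Omega}$. If both counts occur in one counter, this holds with $u'=u$ and a factor $1/\sqrt2$. The output is linear in $\Psi$ and quadratic in $c$, and the components of $\ket{c}\ket{\Psi}$ have no common factor. Therefore
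\begin{equation}
\label{eq:exact}
T\ket{\Omega}=p(c)\ket{c}\ket{\Psi},\qquad p(c)=\kappa\langle\chi|c\rangle,
\end{equation}
with a unit vector $\chi$ and $\kappa>0$. The event adds $\kappa^2/M$ to $\bar P$. The linear forms $v$ and $v'$ are independent. Otherwise both would vanish on some $\Psi$, and the output would be parallel to $T\ket{\Psi}$ for every $c$. In particular, the two counters are distinct.

We call the event \emph{aligned} if the forms $a,b,a',b'$ are all multiples of $p$. This means that the two counters see only the mode $\chi$ of each control photon. A router is aligned if all its successful events are, as is true of every scheme above.

For $M\geq3$ every router is aligned. To prove it, suppose that $b$ does not vanish identically on the hyperplane $K=\{c:p(c)=0\}$. The other three cases follow by exchanging the counters or the beams. Choose signals $\Psi_1$ and $\Psi_2$ with $(v,v')=(1,0)$ and $(0,1)$, and put $\lambda=ab'+a'b$. Equation~(\ref{eq:Omega}) becomes
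\begin{align}
\ket{\Omega_1}&=\lambda\ket{\Psi_1}+b'\ket{c_A}+a'\ket{c_B},\nonumber\\
\ket{\Omega_2}&=\lambda\ket{\Psi_2}+b\ket{c_A}+a\ket{c_B}.
\label{eq:O12}
\end{align}
The matrix $T$ maps $2M+2$ modes onto $2M$, so its kernel is two-dimensional. For $c\in K$ both vectors (\ref{eq:O12}) lie in this kernel. The $A$ components of the vectors $\Omega_2$ span $K$, which has dimension $M-1$. This is a contradiction for $M\geq4$.

For $M=3$ it shows that the kernel consists of the vectors $\sigma(c)+\ket{c_A}+\ket{(\tau c)_B}$ with $c\in K$. Here $\sigma$ and $\tau$ are linear, and $\sigma(c)$ is a signal mode. Comparison with Eq.~(\ref{eq:O12}) gives, on $K$,
\begin{align}
\lambda\ket{\Psi_1}&=b'\sigma(c), & a'c&=b'\tau c,\nonumber\\
\lambda\ket{\Psi_2}&=b\,\sigma(c), & a\,c&=b\,\tau c .
\end{align}
Since $\Psi_1$ and $\Psi_2$ are independent, the left column forces $\lambda=0$ on $K$, and hence $\sigma=0$. By the right column almost every $c\in K$ is an eigenvector of $\tau$, so $\tau$ is a number. A linear map that vanishes on $K$ is proportional to $p$. For all $c$ we thus have
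\begin{gather}
a=\tau b+fp,\qquad a'=\tau b'+f'p,\nonumber\\
T\ket{c_A}=-\tau T\ket{c_B}+p\ket{z},
\end{gather}
with constants $f,f'$ and a fixed vector $z$. Now take $\Psi\neq0$ such that $vf'+v'f=0$. The terms with $T\ket{c_B}$ cancel in $T\ket{\Omega}$, which stays in the span of $T\ket{\Psi}$ and $\ket{z}$ for all $c$. But the right side of Eq.~(\ref{eq:exact}) spans three dimensions. This contradiction completes the proof.

For an aligned event write $(a,b)=\langle\chi|c\rangle\,w$ with $w=(w_A,w_B)$, and likewise for $u'$. Regard $v$ and $v'$ as row vectors and define the $2\times2$ matrix
\begin{equation}
L=\begin{pmatrix}w'_B\\ w'_A\end{pmatrix}v+\begin{pmatrix}w_B\\ w_A\end{pmatrix}v' .
\end{equation}
Divide the polynomial identity (\ref{eq:exact}) by $\langle\chi|c\rangle$ and then set $c=\eta$, a unit vector orthogonal to $\chi$. The result says that $T$ takes the vector with components $L\Psi$ in the modes $\eta_A,\eta_B$ to $\kappa\ket{\eta}\ket{\Psi}$. Since $E$ only decreases along the network,
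\begin{equation}
\label{eq:L}
\kappa^2\leq L^\dagger Y_\eta L\leq L^\dagger L,
\end{equation}
where $Y_\eta$ is the block of $E$ on these two modes at any earlier point.

Let the counters be read one at a time, and number by $k$ those that are met while nothing has been counted. Denote by $E_k$ the matrix (\ref{eq:E}) after counter $k$, and by $X_k$ and $Y_k$ its signal and control blocks. Let $\|v_k\|$ and $\|w_k\|$ be the norms of the signal and control parts of $u_k$. A successful event is specified by its first counter $k$ and its second counter $u'$, and for a given $k$
\begin{equation}
\label{eq:budget}
\sum_{u'}\ket{u'}\bra{u'}\leq E_k .
\end{equation}
Let $g_k$ be the sum of $\kappa^2$ over these events, so that $\bar P=\sum_kg_k/M$. If $g_k>0$, then $L$ is invertible and $w\neq0$. All these events therefore share the same $\chi$, and we use the same $\eta$ for them.

Two estimates follow from Eq.~(\ref{eq:L}). Applying $L$ to a unit vector with $v\Psi=0$ gives $\kappa^2\leq\|w\|^2|v'\Psi|^2$. Multiplying $L$ from the left by the unit row $(w_A,-w_B)/\|w\|$ gives $\kappa^2\leq\|v\|^2|\det(w,w')|^2/\|w\|^2$. Moreover,
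\begin{equation}
\label{eq:h}
\det(w,w')=\langle u'|h\rangle,\quad \ket{h}=w_A\ket{\chi_B}-w_B\ket{\chi_A},
\end{equation}
and $\|h\|=\|w\|$. Summing both estimates with the help of Eq.~(\ref{eq:budget}), we find
\begin{equation}
g_k\leq\|w_k\|^2\,\mathrm{tr}X_k,\qquad g_k\leq\|v_k\|^2 .
\end{equation}
Put $s_k=2-g_1-\dots-g_k$. The second inequality implies $s_k\geq\mathrm{tr}X_k$, and the first one then gives $s_{k-1}\leq s_k(1+\|w_k\|^2)$. Because $\sum_k\|w_k\|^2\leq2M$, every $s_k$ is at least $2\mathrm{e}^{-2M}$. Together with Eq.~(\ref{eq:many}), this proves that the supremum $P_M$ of $\bar P$ over all three-photon routers with $M\geq3$ ports satisfies
\begin{equation}
\label{eq:optimal}
\frac2M\bigl(1-\mathrm{e}^{-M/12}\bigr)\leq P_M\leq\frac2M\bigl(1-\mathrm{e}^{-2M}\bigr).
\end{equation}

Adaptive detection is essential here. Suppose that both heralding photons are counted behind one fixed interferometer, so that only the final correction depends on the result. Equation~(\ref{eq:L}) gives
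\begin{equation}
\kappa^2\leq|\det L|=|\det(v,v')\det(w,w')| .
\end{equation}
Sort the counters that take part in successful events into classes according to the mode $\chi$. Both counters of an event belong to one class. By the Cauchy--Schwarz inequality and the Cauchy--Binet formula, the sum of $\kappa^2$ over the pairs in a class is at most
\begin{equation}
\Bigl[\det\Bigl(\sum v^\dagger v\Bigr)\det\Bigl(\sum w^\dagger w\Bigr)\Bigr]^{1/2}\leq\frac12\sum\|v\|^2,
\end{equation}
where the sums run over the class and we used $\sum w^\dagger w\leq1$. The sum of $\|v\|^2$ over all counters is at most $2$, so
\begin{equation}
\bar P_{\mathrm{fixed}}\leq1/M .
\end{equation}
The value (\ref{eq:main}) exceeds this bound for every $M\geq3$.

For $M=2$ the proof of alignment does not apply, and we assume that the router is aligned. We take the determinant of the first inequality in Eq.~(\ref{eq:L}), with $Y_\eta$ a block of $Y_k$. The Cauchy--Schwarz inequality then gives
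\begin{equation}
\label{eq:gk}
g_k^2\leq\sum_{u'}|\det(v,v')|^2\;\det Y_\eta\sum_{u'}|\det(w,w')|^2 .
\end{equation}
For any Hermitian matrix $Q$ and nonzero row vector $z$, expansion in a basis adapted to $z$ shows that
\begin{equation}
\label{eq:det}
\det(Q+z^\dagger z)-\det Q=\|z\|^2\det Q|_{\ker z},
\end{equation}
where $Q|_{\ker z}$ is the block of $Q$ on the kernel of $z$. Now $\det(v,v')$ is the value of $v'$ on a vector of norm $\|v\|$ in the kernel of $v$. By Eqs.~(\ref{eq:budget}) and (\ref{eq:det}), the first sum in Eq.~(\ref{eq:gk}) is at most $\delta_k=\det X_{k-1}-\det X_k$.

In Eq.~(\ref{eq:h}) we may add to $h$ any combination of $\eta_A$ and $\eta_B$, because $u'$ does not see these modes. Choose the combination that minimizes $\bra{h}Y_k\ket{h}$. The rest of the right side of Eq.~(\ref{eq:gk}) is then at most the Gram determinant of $h,\eta_A,\eta_B$ with respect to $Y_k$. The original three vectors are orthogonal, have norms $\|w\|,1,1$, and span the kernel of the control part of $u_k$. By Eq.~(\ref{eq:det}), their Gram determinant equals $\delta'_k=\det Y_{k-1}-\det Y_k$. The sums of $\delta_k$ and of $\delta'_k$ telescope and are at most one, so
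\begin{equation}
\bar P\leq\frac12\sum_k\sqrt{\delta_k\delta'_k}\leq\frac12 .
\end{equation}
Our two-port router approaches $7/8$ of this bound.

%\section{Conclusions}
To summarize, adaptive heralding raises the success probability of the three-photon programmable router from $1/4$ to any value below $7/16$, for an arbitrary control qubit and without further photons. For $M\geq3$ ports the scheme outperforms every fixed interferometer, and Eq.~(\ref{eq:optimal}) fixes the optimum up to an exponentially small correction. For two ports the best aligned router lies between $7/16$ and $1/2$. We have not found its exact value, and we have not excluded that a router which is not aligned does better. All these figures refer to ideal components. In an experiment, the losses of switches and delay lines will decide how many rounds are worthwhile.

\end{document}
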